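\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\HS}{{\mathbf H}}
\newcommand{\Rop}{{\mathbf R}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Htild}{\tilde{H}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\sigmabold}{{\boldsymbol\sigma}}
\newcommand{\CT}{\langle \zz^0\rangle\,}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\south}{south}
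\DeclareMathOperator{\Span}{span}

\title[A short proof of the raising operator formula]
{A short proof of the raising operator formula for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the raising operator formula of Blasiak,
Haiman, Morse, Pun and Seelinger for the modified Macdonald
polynomials $\Htild_\mu(X;q,t)$.  It uses the triangularity axioms for
$\Htild_\mu$ and partial fractions in one variable, and does not need
the Haglund-Haiman-Loehr formula, LLT polynomials, $\nabla$, or the
elliptic Hall algebra.  The argument applies to every rearrangement of
the columns of $\mu$.  It also shows that the underlying series of
$\GL_l$ characters is independent of the rearrangement and has the same
$q,t$ symmetry as $\Htild_\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Raising operator formulas for Schur functions and Hall-Littlewood
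polynomials are a classical part of symmetric function theory
\cite{Mac}.  Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}
extended them to the modified Macdonald polynomials.  For a partition
$\mu$ of $l$, and with the sets $R$ and $\widehat R$ of
\S\ref{ss:formula}, their result is
\begin{equation}\label{e:preview}
\omega\Htild_\mu(X;q,t)=
\frac{\prod_{(i,j)\in R\setminus\widehat R}
\bigl(1-q^{\arm(b_i)+1}t^{-\leg(b_i)}\Rop_{ij}\bigr)
\prod_{(i,j)\in\widehat R}(1-qt\,\Rop_{ij})}
{\prod_{i<j}(1-q\,\Rop_{ij})\prod_{(i,j)\in R}(1-t\,\Rop_{ij})}
\cdot s_{1^l}.
\end{equation}
Their proof, the only earlier one we know of, rests on two substantial
theorems.  One is the Haglund-Haiman-Loehr formula \cite{HHL05,HHL08}.
The other is a formula for $\nabla$ of an LLT polynomial
\cite{BHMPS-llt}, which comes from the shuffle algebra realization of
the elliptic Hall algebra.

Here we check \eqref{e:preview} against the three axioms that
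characterize $\Htild_\mu$.  The normalization and one of the two
triangularities are easy to see, so the task is to show that the right
hand side does not change when $\mu$ is transposed and $q,t$ are
exchanged.  For this we use the rational function in \eqref{e:preview}
as the kernel of an operator $\Dcal$ on symmetric functions.  A partial
fraction expansion shows that $\Dcal$ respects both triangularities, so
it is diagonal in the Macdonald basis.  A telescoping sum gives its
eigenvalues.  They have the required symmetry, and $\Dcal$ determines
the right hand side of \eqref{e:preview}.

In this way we obtain \cite[Theorems 3.1.2 and 3.3.2 and Corollary
3.3.3]{BHMPS} together.  The proof is contained in \S\ref{s:proof}.  In
a final section, which is not needed for it, we combine the eigenvalues
of $\Dcal$ with standard facts about the elliptic Hall algebra to
recover the formula of \cite{BHMPS} for $1,n$-Macdonald polynomials.  We
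do not treat the $m,n$-Macdonald polynomials for $m>1$, or the
positivity conjecture of \cite{BHMPS}.

Several of the ideas have appeared in other settings.  Feigin,
Hashizume, Hoshino, Shiraishi and Yanagida \cite{FHHSY} attached
Macdonald eigenoperators of the same form as $\Dcal$ to symmetric
rational functions satisfying wheel conditions, and studied these
functions by specializing the variables to geometric progressions.
Property \eqref{e:wheel} below plays the role of the wheel conditions,
as tameness does in \cite{BHMPS-llt}.  Constant terms of this type were
turned into sums over tableaux by iterated residues in the work of
Gorsky and Negu\c{t} \cite{GN}.  Cho and Oh \cite{CO} proved the
Haglund-Haiman-Loehr formula through the Carlsson-Mellit algebra, by
showing that one standard tableau survives in a fixed point expansion
and that its coefficient telescopes.  The monomials in our
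Lemma~\ref{l:point} are the box weights of that same tableau.  Finally,
the plan of verifying the axioms, with non-attacking fillings supplying
one triangularity, goes back to \cite{HHL05}.  We do not use the
theorems of these papers.

\section{Background}

\subsection{Partitions and symmetric functions}

Let $\kk=\QQ(q,t)$, and let $\Lambda=\bigoplus_d\Lambda_d$ be the graded
$\kk$-algebra of symmetric functions in $X=x_1+x_2+\cdots$.  Its standard
bases and the involution $\omega$ are denoted as in \cite{Mac}.  We
write $\mu^*$ for the transpose of $\mu$ and $\le$ for dominance order,
and put
\[
M=(1-q)(1-t),\qquad B_\mu=\sum_{r\ge1}\sum_{p=1}^{\mu_r}q^{p-1}t^{r-1}.
\]
Plethystic substitution $G\mapsto G[A]$ is the $\kk$-algebra map for
which $p_k[A]$ is obtained by raising all variables in $A$, including
$q$ and $t$, to the $k$-th power.  Thus $G[-X]=(-1)^d\omega G$ for
$G\in\Lambda_d$.  The series $\Omega=\sum_{k\ge0}h_k$ satisfies
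$\Omega[\sum a_i-\sum a'_j]=\prod(1-a'_j)/\prod(1-a_i)$ for monomials
$a_i,a'_j$.

\subsection{The triangularity axioms}

For $v\in\{q,t\}$ and a partition $\lambda$ of $d$, set
\[
U^v_\lambda=\bigl\{G\in\Lambda_d:\ G[(v-1)X]\in
\Span_\kk\{m_\kappa:\kappa\le\lambda\}\bigr\}.
\]
Until \S\ref{s:1n}, the following characterization is all that we assume
about Macdonald polynomials.

\begin{thm}[{\cite[Proposition 2.6]{Hai}}]\label{t:axioms}
The $\Htild_\mu=\Htild_\mu(X;q,t)$ form a basis of $\Lambda$, and
$\Htild_\mu$ is the unique element of $U^q_{\mu^*}\cap U^t_\mu$ with
$\Htild_\mu[1]=1$.
\end{thm}

The triangularities are usually stated as
$\Htild_\mu[(1-q)X]\in\Span\{s_\lambda:\lambda\ge\mu\}$ and
$\Htild_\mu[(1-t)X]\in\Span\{s_\lambda:\lambda\ge\mu^*\}$.  Replacing
$X$ with $-X$ gives the form above, since transposition reverses
dominance and the Schur basis is unitriangular in the monomial basis.

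\begin{cor}\label{c:axioms}
We have {\rm(i)} $U^q_{\mu^*}\cap U^t_\mu=\kk\Htild_\mu$,
{\rm(ii)} $\Htild_{\mu^*}(X;t,q)=\Htild_\mu(X;q,t)$, and
{\rm(iii)} $\Htild_\mu[-1]\ne0$.
\end{cor}

\begin{proof}
If $G$ is in the intersection, then $\Htild_\mu+G-G[1]\Htild_\mu$
satisfies the axioms, which gives (i).  The symmetry of the axioms gives
(ii).  For (iii), let a bar denote inversion of $q$ and $t$ in the
coefficients, and take $G=\overline{\Htild_\mu}[-X]$.  Then
$G[(v-1)X]=v^{|\mu|}\,\overline{\Htild_\mu[(v-1)X]}$, so $G$ is a multiple
of $\Htild_\mu$ by (i), while $G[-1]=1$.
\end{proof}

We will test membership in $U^v_\lambda$ by degrees.  Let
$X_N=x_1+\cdots+x_N$ and $\FF=\kk(x_1,\dots,x_N)$.  For $g\in\FF$, let
$\deg_s g$ be the degree in $\xi$ of the rational function
$g(\xi x_1,\dots,\xi x_s,x_{s+1},\dots,x_N)$, with $\deg_s0=-\infty$.
This degree is additive on products, and the degree of a sum is at most
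the largest degree of a summand.  For $G\in\Lambda_d$ and $N\ge d$, the
definition of dominance says that
\begin{equation}\label{e:degree}
G\in U^v_\lambda\iff
\deg_s G[(v-1)X_N]\le\lambda_1+\cdots+\lambda_s\quad\text{for }1\le s\le N.
\end{equation}

\subsection{Weyl symmetrization and constant terms}

Let $\zz=z_1,\dots,z_l$, and put $Z=\sum z_i$ and $\Zbar=\sum z_i^{-1}$.
Denominators $1-c\,z_i/z_j$ with $i<j$ are always expanded in powers of
$z_i/z_j$, and $\langle\zz^0\rangle$ denotes the constant term.  The Weyl
symmetrization
\[
\sigmabold(\zz^\gamma)=\sum_{w\in S_l}
w\Bigl(\zz^\gamma\big/\prod_{i<j}(1-z_j/z_i)\Bigr)
\]
of a Laurent monomial is either zero or, up to sign, an irreducible
$\GL_l$ character $\chi_\nu$.  The map $\pol_X$ sends $\chi_\nu$ to
$s_\nu(X)$ if $\nu_l\ge0$, and to zero otherwise.  Both maps act on
series termwise.  The Jacobi-Trudi identity gives, for all
$\gamma\in\ZZ^l$,
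\begin{equation}\label{e:JT}
\pol_X\sigmabold(\zz^\gamma)=\det(h_{\gamma_i-i+j})
=\CT\zz^\gamma\,\Omega[X\Zbar]\prod_{i<j}(1-z_i/z_j).
\end{equation}

\section{The raising operator formula and its eigenoperator}

\subsection{The formula}\label{ss:formula}

Fix a partition $\mu$ of $l$ and a rearrangement $\beta$ of the parts of
$\mu^*$.  The \emph{column diagram} $\beta^*$ consists of the boxes
$(p,r)$, in column $p$ and row $r$, with $1\le r\le\beta_p$.  Row $r$ has
$\mu_r$ boxes.  We put $\south(p,r)=(p,r-1)$ and $\leg(p,r)=\beta_p-r$,
and for $r>1$,
\begin{equation}\label{e:arm}
\arm(p,r)=\#\{p'<p:\ r-1\le\beta_{p'}<\beta_p\}
+\#\{p'>p:\ r\le\beta_{p'}\le\beta_p\}.
\end{equation}
When $\beta=\mu^*$, this is the French diagram of $\mu$ with its usual
arms and legs.

Define the \emph{reading order} on all of $\ZZ^2$ by
$(p,r)\prec(p',r')$ if $r>r'$, or if $r=r'$ and $p<p'$.  Let
$b_1\prec\cdots\prec b_l$ be the boxes of $\beta^*$, and set
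\[
R=\{(i,j):\south(b_i)\preceq b_j\},\qquad
\widehat R=\{(i,j):\south(b_i)\prec b_j\}.
\]
For $(i,j)\in R$ we automatically have $i<j$ and $\south(b_i)\in\beta^*$.

\begin{defn}[\cite{BHMPS}]
The \emph{Macdonald series} of $\beta^*$ is
\begin{equation}\label{e:series}
\HS_{\beta^*}(\zz;q,t)=\sigmabold\Biggl(
\frac{\prod_{R\setminus\widehat R}
\bigl(1-q^{\arm(b_i)+1}t^{-\leg(b_i)}z_i/z_j\bigr)
\prod_{\widehat R}(1-qt\,z_i/z_j)}
{\prod_{i<j}(1-q\,z_i/z_j)\prod_{R}(1-t\,z_i/z_j)}\Biggr),
\end{equation}
with products over the pairs $(i,j)$ in the indicated sets.  For
$\beta=\mu^*$ it is written $\HS_\mu$.
\end{defn}

We can now state the theorem to be proved.  Formula \eqref{e:preview} is
the traditional way of writing the case $\beta=\mu^*$ of \eqref{e:main}.

\begin{thm}\label{t:main}
For every partition $\mu$ of $l$ and every rearrangement $\beta$ of
$\mu^*$,
\begin{gather}
\Htild_\mu(X;q,t)=\omega\pol_X\bigl(z_1\cdots z_l\,\HS_{\beta^*}(\zz;q,t)\bigr),
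\label{e:main}\\
\HS_{\beta^*}(\zz;q,t)=\HS_\mu(\zz;q,t)=\HS_{\mu^*}(\zz;t,q).
\label{e:symmetry}
\end{gather}
\end{thm}

\subsection{The operator}

For $1\le i<j\le l$, define
\[
c_{ij}=\begin{cases}
t&\text{if }b_j\prec\south(b_i),\\
q^{\arm(b_i)+1}t^{-\leg(b_i)}&\text{if }b_j=\south(b_i),\\
qt&\text{if }b_j\succ\south(b_i).
\end{cases}
\]
In particular, $c_{ij}=t$ when $b_i$ and $b_j$ are in the same row.  We
also have
\begin{equation}\label{e:wheel}
i<i'<j\ \text{ and }\ c_{ij}\ne qt\quad\Longrightarrow\quad c_{ii'}=c_{i'j}=t,
\end{equation}
because the hypothesis gives
$b_{i'}\prec b_j\preceq\south(b_i)\prec\south(b_{i'})$.

Multiplying the fraction in \eqref{e:series} by
$\prod_{i<j}(1-z_i/z_j)$ produces the kernel
\[
K=\prod_{i<j}\frac{(1-z_i/z_j)(1-c_{ij}\,z_i/z_j)}
{(1-q\,z_i/z_j)(1-t\,z_i/z_j)}
=\Omega\Bigl[\sum_{i<j}(q+t-1-c_{ij})\,z_i/z_j\Bigr].
\]

\begin{defn}
For $f\in\Lambda\otimes\kk[\zz]$ and $G\in\Lambda$, set
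\[
I(f)=\CT f\,K\,\Omega[-X\Zbar],\qquad \Dcal G=I\bigl(G[X+MZ]\bigr).
\]
\end{defn}

Since $K$ is homogeneous of degree zero, $I$ is a well-defined
$\Lambda$-linear map to $\Lambda$, and $\Dcal$ preserves each
$\Lambda_d$.  By \eqref{e:JT}, for all $n\ge0$,
\begin{equation}\label{e:pol-I}
\omega\pol_X\bigl((z_1\cdots z_l)^n\,\HS_{\beta^*}\bigr)
=(-1)^{nl}\,I\bigl((z_1\cdots z_l)^n\bigr).
\end{equation}
We will deduce Theorem~\ref{t:main} from the next result.  For $l=1$ it
concerns the familiar eigenoperator of \cite[Proposition 2.4]{Hai}.

\begin{thm}\label{t:eigen}
For every partition $\nu$,
\[
\Dcal\,\Htild_\nu=\frac{\Htild_\nu[MB_\mu-1]}{\Htild_\nu[-1]}\,\Htild_\nu.
\]
\end{thm}

\section{Proof of Theorems \ref{t:main} and \ref{t:eigen}}\label{s:proof}

We compute $I(f)$ under the substitutions $X=-1$ and $X=(v-1)X_N$.  Both
computations remove the variables $z_1,\dots,z_l$ one at a time.

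\subsection{Removing one variable}\label{ss:remove}

Let $A$ be $-1$ or $(v-1)X_N$.  Substituting $X=A$ turns $I$ into the
functional on polynomials $f\in\FF[\zz]$ given by
\[
I_A(f)=\CT f\prod_{j=1}^l\Omega[A_j/z_j],\qquad
A_j=-A+\sum_{i<j}(q+t-1-c_{ij})\,z_i.
\]
Suppose that the first $j-1$ factors of the product have been deleted,
and that $z_1,\dots,z_{j-1}$ have been given values, each a monomial or
zero.  In the product of $f$ with the factors after the $j$-th, the
coefficient of any Laurent monomial in $z_{j+1},\dots,z_l$ is a
polynomial in $z_j$.  For a polynomial $g$, we have
$\langle z^0\rangle\,g(z)\sum_{e\ge0}(\eta/z)^e=g(\eta)$.  Hence, if
\[
\Omega[A_j/z]=\sum_k\frac{C_k}{1-\eta_k/z},
\]
then taking the constant term in $z_j$ amounts to deleting the $j$-th
factor, setting $z_j=\eta_k$, and summing over $k$ with weights $C_k$.
The value $\eta_k=0$ is allowed.

\subsection{Evaluation at $X=-1$}

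Assign the columns of $\beta^*$ \emph{ranks} $0,1,2,\dots$ according to
the reading order of their top boxes.  Thus taller columns come first,
and columns of equal height are ranked from left to right.  If $b_i$
lies in the column of rank $\rho$, put
\[
y_i=q^\rho\,t^{\leg(b_i)}.
\]
This column has height $\mu^*_{\rho+1}$, so $y_1+\cdots+y_l=B_\mu$.  The
next lemma is the only place where the values of the arms and legs
matter.

\begin{lemma}\label{l:point}
For every polynomial $f$, we have $I_{-1}(f)=f(y_1,\dots,y_l)$.
\end{lemma}

\begin{proof}
By \S\ref{ss:remove}, it suffices to show for each $j$ that
\begin{equation}\label{e:telescope}
1+\sum_{i<j}(q+t-1-c_{ij})\,y_i=y_j,
\end{equation}
since the $j$-th factor is then $1/(1-y_j/z_j)$.

Call a column \emph{open} if it has a box preceding $b_j$.  The open
columns have ranks $0,\dots,m-1$ for some $m$.  In the open column of
rank $\rho$, the boxes preceding $b_j$ carry the monomials
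$q^\rho,q^\rho t,\dots,q^\rho t^e$ for some $e$.  All but the lowest of
them have $c_{ij}=qt$, and together these contribute
\[
-Mq^\rho(1+t+\cdots+t^{e-1})=(q-1)q^\rho(1-t^e)
\]
to the sum.  The lowest one, $b_i$, contributes
$(q-1)q^\rho t^e+(t-c_{ij})y_i$, and here $c_{ij}=t$ unless
$\south(b_i)=b_j$.  The left side of \eqref{e:telescope} is therefore
$1+(q-1)\sum_{\rho<m}q^\rho=q^m$, plus $(t-c_{ij})y_i$ if there is a box
$b_i$ directly above $b_j$.

If there is no such box, then $b_j$ is the top of the column of rank $m$,
and $y_j=q^m$.  Otherwise, let $b_i=(p,r)$ lie in the column of rank
$\rho$.  A column $p'<p$ is open exactly when $\beta_{p'}\ge r-1$, and a
column $p'>p$ is open exactly when $\beta_{p'}\ge r$.  So \eqref{e:arm}
counts the open columns of rank greater than $\rho$, and
$\arm(b_i)=m-1-\rho$.  Hence $c_{ij}y_i=q^m$, and the left side of
\eqref{e:telescope} is $ty_i=y_j$.
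\end{proof}

\begin{example}
For $\mu=(2,2,1)$ and $\beta=(3,2)$, the boxes $b_i$ and monomials $y_i$
are
\[
\begin{array}{|c|c|}
\cline{1-1} b_1&\multicolumn{1}{c}{}\\ \hline
b_2&b_3\\ \hline b_4&b_5\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|}
\cline{1-1} 1&\multicolumn{1}{c}{}\\ \hline
t&q\\ \hline t^2&qt\\ \hline
\end{array}
\]
Here $(c_{14},c_{24},c_{34})=(qt,\,q^2t^{-1},\,t)$, and
\eqref{e:telescope} for $j=4$ reads
\[
1-M+(q+t-1-q^2t^{-1})\,t+(q-1)\,q=t^2.
\]
\end{example}

\subsection{Evaluation at $X=(v-1)X_N$}

Let $(u,v)$ be $(q,t)$ or $(t,q)$.  Consider words $w$ of length at most
$l$ in the letters $0,1,\dots,N$.  Put $y^w_i=0$ if $w_i=0$, and
$y^w_i=u^{e-1}x_k$ if $w_i$ is the $e$-th occurrence of the letter $k>0$.
When $u=q$, we call every word \emph{admissible}.  When $u=t$, we call
$w$ admissible if $c_{ij}\ne t$ whenever $i<j$ and $w_i=w_j>0$.

\begin{lemma}\label{l:words}
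There are $C_w\in\FF$, with $\deg_sC_w\le0$ for all $s$, such that for
every polynomial $f$,
\[
I_{(v-1)X_N}(f)=\sum_w C_w\,f(y^w_1,\dots,y^w_l),
\]
where the sum is over admissible words of length $l$.
\end{lemma}

\begin{proof}
We apply \S\ref{ss:remove} for $j=1,\dots,l$ in turn.  Suppose that
$z_i=y^w_i$ for $i<j$, where $w$ is admissible of length $j-1$.  Let the
letter $k>0$ occupy positions $i_1<\cdots<i_a$, where $a=a_k$, and write
$c_e=c_{i_ej}$.  Now $A_j$ is linear in $x_1,\dots,x_N$, and the
coefficient of $x_k$ is
\begin{equation}\label{e:string}
1-v+\sum_{e=1}^a(u+v-1-c_e)u^{e-1}
=u^a-v+\sum_{e=1}^a(v-c_e)u^{e-1}.
\end{equation}

We claim that this equals $u^a-\gamma_k$ for a Laurent monomial
$\gamma_k$ in $q,t$.  If $a=0$, take $\gamma_k=v$.  Otherwise, let $h$ be
the least index with $c_h\ne qt$, or $h=a$ if there is none.  If
$h<e\le a$, then $c_{i_hi_e}=c_e=t$ by \eqref{e:wheel}.  Admissibility
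then forces $(u,v)=(q,t)$, so the $e$-th term of the last sum in
\eqref{e:string} vanishes.  Since $c_e=uv$ for $e<h$, the terms with
$e\le h$ telescope to $v-c_hu^{h-1}$.  This proves the claim, with
$\gamma_k=c_hu^{h-1}$.

Put $\eta_k=u^{a_k}x_k$.  Partial fractions give
\[
\Omega[A_j/z]=\prod_{k=1}^N\frac{z-\gamma_kx_k}{z-\eta_k}
=C_0+\sum_{k=1}^N\frac{C_k}{1-\eta_k/z},
\]
where
\[
C_0=\prod_{k=1}^N\gamma_ku^{-a_k},\qquad
C_k=(1-\gamma_ku^{-a_k})\prod_{k'\ne k}
\frac{\eta_k-\gamma_{k'}x_{k'}}{\eta_k-\eta_{k'}}.
\]
Thus removing $z_j$ appends a letter $k\in\{0,\dots,N\}$ to $w$ with
weight $C_k$, and these formulas show that $\deg_sC_k\le0$.

It remains to see that inadmissible extensions have weight zero.  Let
$u=t$, and let $k>0$ occur in $w$.  We saw that $h<a$ is impossible in
this case, so $c_e=qt$ for $e<a$.  Appending $k$ is therefore
inadmissible only if $c_a=t$, and then $\gamma_k=u^a$ and $C_k=0$.
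\end{proof}

\subsection{Proof of Theorem \ref{t:eigen}}

If a word $w$ of length $l$ contains each letter $k>0$ exactly $a_k$
times, then
\[
(v-1)X_N+M\sum_i y^w_i=(v-1)\sum_k u^{a_k}x_k.
\]
Let $G\in\Lambda$ and $g(x_1,\dots,x_N)=G[(v-1)X_N]$.
Lemma~\ref{l:words} gives
\[
(\Dcal G)[(v-1)X_N]=\sum_wC_w\,g(u^{a_1}x_1,\dots,u^{a_N}x_N).
\]
Each summand has $\deg_s$ at most $\deg_sg$.  By \eqref{e:degree},
$\Dcal$ preserves all the spaces $U^q_\lambda$ and $U^t_\lambda$.  Hence
every $\Htild_\nu$ is an eigenvector of $\Dcal$, by
Corollary~\ref{c:axioms}(i).  On the other hand, Lemma~\ref{l:point}
gives
\[
(\Dcal G)[-1]=G[MB_\mu-1].
\]
Taking $G=\Htild_\nu$ and using Corollary~\ref{c:axioms}(iii) yields the
eigenvalue.\qed

\subsection{Proof of Theorem \ref{t:main}}

We first observe that $\Dcal$ determines the right side of
\eqref{e:pol-I}.

\begin{lemma}\label{l:span}
If two $\Lambda$-linear maps $\Lambda\otimes\kk[\zz]\to\Lambda$ agree on
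$G[X+MZ]$ for all $G\in\Lambda$, then they agree on all symmetric
polynomials in $\zz$.
\end{lemma}

\begin{proof}
The $\Lambda$-span of the $G[X+MZ]$ is a subalgebra, and it contains
$p_k[Z]=(p_k[X+MZ]-p_k[X])/p_k[M]$ for every $k$.
\end{proof}

\emph{Symmetry.}  Let $I'$ and $\Dcal'$ be the maps $I$ and $\Dcal$
constructed from the diagram of the partition $\mu^*$, with the roles of
$q$ and $t$ exchanged.  This exchange fixes $M$, takes $B_{\mu^*}$ to
$B_\mu$, and takes $\Htild_{\nu^*}$ to $\Htild_\nu$ by
Corollary~\ref{c:axioms}(ii).  So Theorem~\ref{t:eigen} shows that
$\Dcal'=\Dcal$.  By Lemma~\ref{l:span}, $I$ and $I'$ agree on
$(z_1\cdots z_l)^n$, and \eqref{e:pol-I} becomes
\[
\pol_X\bigl((z_1\cdots z_l)^n\,\HS_{\beta^*}(\zz;q,t)\bigr)
=\pol_X\bigl((z_1\cdots z_l)^n\,\HS_{\mu^*}(\zz;t,q)\bigr).
\]
For $n$ large, the coefficient of $s_{\nu+(n^l)}$ on each side is the
coefficient of $\chi_\nu$ in the corresponding series.  Hence
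$\HS_{\beta^*}(\zz;q,t)=\HS_{\mu^*}(\zz;t,q)$.  Since $\beta$ was
arbitrary, \eqref{e:symmetry} follows.

\smallskip
\emph{Triangularity.}  By \eqref{e:pol-I}, the right side of
\eqref{e:main} is $F=(-1)^lI(z_1\cdots z_l)\in\Lambda_l$.
Lemma~\ref{l:words} with $(u,v)=(t,q)$ gives
\[
F[(q-1)X_N]=(-1)^l\sum_wC_w\,y^w_1\cdots y^w_l.
\]
Words containing $0$ contribute nothing.  Any other admissible word,
with $w_i$ placed in box $b_i$, has distinct letters in each row.  The
number of its letters that are at most $s$ is therefore at most
\[
\sum_r\min(s,\mu_r)=\mu^*_1+\cdots+\mu^*_s.
\]
By \eqref{e:degree}, $F\in U^q_{\mu^*}$.  Now apply this conclusion to
the partition $\mu^*$ and exchange $q$ and $t$.  By \eqref{e:symmetry},
it says that $F\in U^t_\mu$.

\smallskip
\emph{Normalization.}  Since $\Omega[-\Zbar]=\prod_i(1-z_i^{-1})$, and
$K$ is homogeneous of degree zero with constant term $1$,
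\[
F[1]=\CT K\prod_i(1-z_i)=1.
\]
Theorem~\ref{t:axioms} now gives $F=\Htild_\mu$, which is
\eqref{e:main}.\qed

\section{The $1,n$-Macdonald polynomials}\label{s:1n}
\setcounter{subsection}{1}\setcounter{thm}{0}

The $1,n$-Macdonald polynomials of \cite{BHMPS} are
$\Htild^{1,n}_\mu=\Htild_\mu[-MX^{1,n}]\cdot1$.  Their definition refers
to the elliptic Hall algebra $\Ecal$, its subalgebras $\Lambda(X^{1,n})$
and its action on $\Lambda$, so in this section we quote three further
results.  We follow the conventions of \cite[\S3]{BHMPS-paths}, and write
$P_a=p_1[-MX^{1,a}]$.  Let $T_\mu$ be the product of the monomials in
$B_\mu$, and let $f\in\Lambda_l$.

\begin{enumerate}
\item[(a)] The element $f[-MX^{1,0}]$ is a $\kk$-linear combination of
products $P_{a_1}\cdots P_{a_l}$ with $\sum a_i=0$, and replacing each
$P_a$ with $P_{a+n}$ turns it into $f[-MX^{1,n}]$.  This holds because
the $P_a$ generate a graded half of $\Ecal$, on which the shear
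$X^{m,a}\mapsto X^{m,a+m}$ acts as an automorphism \cite{BS}.

\item[(b)] The element $f[-MX^{1,0}]$ acts on $\Htild_\nu$ by the scalar
$(-1)^lf[MB_\nu-1]$, and
$P_a\cdot G=\langle z^0\rangle\,(-z)^a\,\Omega[-X/z]\,G[X+Mz]$
\cite[Propositions 3.3.1 and 3.3.4]{BHMPS-paths}.

\item[(c)] We have $\Htild_\mu[-1]=(-1)^{|\mu|}T_\mu$, and
$\Htild_\mu[MB_\nu-1]/\Htild_\mu[-1]$ is symmetric in $\mu$ and $\nu$.
This is the limit $u\to\infty$ of Macdonald-Koornwinder duality in the
form \cite[Theorem 3.3]{GHT}.
\end{enumerate}

\begin{cor}[{\cite[Theorem 5.2.1]{BHMPS}}]
For every $n\ge1$ and every rearrangement $\beta$ of $\mu^*$,
\[
\Htild^{1,n}_\mu
=T_\mu\,\omega\pol_X\bigl((z_1\cdots z_l)^n\,\HS_{\beta^*}\bigr).
\]
\end{cor}

\begin{proof}
Using (a), write
$\Htild_\mu[-MX^{1,0}]=\sum_a\kappa_aP_{a_1}\cdots P_{a_l}$.  Define $J$ in
the same way as $I$, but with the kernel
\[
\sum_a\kappa_a\,(-z_1)^{a_1}\cdots(-z_l)^{a_l}\;
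\Omega\Bigl[-M\sum_{i<j}z_i/z_j\Bigr]
\]
in place of $K$.  Composing the operators in (b) and using (a), we find
for all $n\ge0$ that
\begin{equation}\label{e:J}
\Htild_\mu[-MX^{1,n}]\cdot G
=(-1)^{nl}J\bigl((z_1\cdots z_l)^n\,G[X+MZ]\bigr).
\end{equation}
By (b), (c) and Theorem~\ref{t:eigen}, the element
$\Htild_\mu[-MX^{1,0}]$ acts as $T_\mu\Dcal$.  The case $n=0$ of
\eqref{e:J} and Lemma~\ref{l:span} then show that $J=T_\mu I$ on
symmetric polynomials in $\zz$.  Now set $G=1$ in \eqref{e:J} and compare
with \eqref{e:pol-I}.
\end{proof}

\begin{thebibliography}{12}

\bibitem{BHMPS}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H. Seelinger,
\emph{A raising operator formula for Macdonald polynomials}, Forum Math.
Sigma \textbf{13} (2025), Paper No.~e47.  Statement numbers refer to the
arXiv version of July 2023.

\bibitem{BHMPS-llt}
\bysame, \emph{LLT polynomials in the Schiffmann algebra}, 2021,
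arXiv:2112.07063.

\bibitem{BHMPS-paths}
\bysame, \emph{A shuffle theorem for paths under any line}, Forum Math.
Pi \textbf{11} (2023), Paper No.~e5.

\bibitem{BS}
I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of an elliptic
curve, I}, Duke Math. J. \textbf{161} (2012), 1171--1231.

\bibitem{CO}
Y.~Cho and J.~Oh, \emph{Haglund--Haiman--Loehr formula via
Carlsson--Mellit algebra}, 2026, arXiv:2609.03840.

\bibitem{FHHSY}
B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi, and S.~Yanagida,
\emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald
polynomials}, J. Math. Phys. \textbf{50} (2009), 095215.

\bibitem{GHT}
A.~M. Garsia, M.~Haiman, and G.~Tesler, \emph{Explicit plethystic
formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin.
\textbf{42} (1999), Art.~B42m.

\bibitem{GN}
E.~Gorsky and A.~Negu\c{t}, \emph{Refined knot invariants and Hilbert
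schemes}, J. Math. Pures Appl. \textbf{104} (2015), 403--435.

\bibitem{HHL05}
J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for
Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem{HHL08}
\bysame, \emph{A combinatorial formula for nonsymmetric Macdonald
polynomials}, Amer. J. Math. \textbf{130} (2008), 359--383.

\bibitem{Hai}
M.~Haiman, \emph{Macdonald polynomials and geometry}, New perspectives in
algebraic combinatorics, Math. Sci. Res. Inst. Publ., vol.~38, Cambridge
University Press, 1999, pp.~207--254.

\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second
ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
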